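\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{A short proof of the cone conjecture\\ for Calabi-Yau pairs in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\N{\mathbf{N}}
\def\A{\overline{A}}
\def\Pos{\mathcal{C}}
\def\qed{\ QED}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\maketitle

The contractions of a projective variety are recorded by faces of its
nef cone. A Calabi-Yau variety can have infinitely many contractions.
Morrison and Kawamata predicted that its nef cone is nevertheless
rational polyhedral up to the action of the automorphism group
\cite{Morrison, Kawamata}, and Totaro extended the prediction to klt
Calabi-Yau pairs. For smooth Calabi-Yau surfaces this is a theorem of
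Sterk, Looijenga, Namikawa and Kawamata \cite{Sterk, Namikawa, Kawamata},
with an equivariant version due to Oguiso and Sakurai \cite{OS}. Starting
from those results, Totaro settled the case of all klt Calabi-Yau pairs of
dimension 2 \cite{Totaro}. He carries a fundamental domain from one
birational model to another. That requires a description of the extremal
rays of the cone of curves, an analysis of the nef cone near its isotropic
rays, and a long argument with horoballs (for which one can now substitute
Looijenga's general theory \cite{Looijenga}).

We give a shorter proof of Totaro's theorem (Theorem \ref{main}), which
assumes no case of the conjecture. Instead of a fundamental domain, we
carry between models the statement that there are finitely many
polarizations of each degree up to automorphisms. This is much easier to
transport. It is usually viewed as a consequence of the cone conjecture.
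Our main observation is that on a surface it implies the conjecture, under
two mild conditions (Theorem \ref{criterion}). The proof is elementary
geometry of numbers, and it needs no description of the boundary of the
nef cone. Besides standard surface theory, including the log minimal model
program and abundance, the geometric inputs are the Torelli theorem for K3
surfaces and the Narasimhan-Nori theorem for abelian surfaces.

Several ideas come from earlier work. Section \ref{numbers} adapts
Voronoi's theory of perfect forms \cite{Voronoi, Schuermann}, which Koecher
and Ash extended to self-dual cones \cite{Koecher, AMRT} and Mertens
applied to hyperbolic lattices \cite{Mertens}. We run it on effective
classes, including those of negative square. For surfaces with polyhedral
cone of curves, Nikulin already obtained an ample class of bounded degree
from a set of curves with bounded intersection matrix \cite{Nikulin}. Our
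use of the Torelli theorem follows Sterk and Oguiso-Sakurai. In section
\ref{pairs}, the terminal model, the division into three cases, and the
use of translations and congruences in the elliptic case are taken from
\cite{Totaro}, where they serve to control $(-1)$-curves.

In higher dimensions, finiteness of polarizations has been proved without
the cone conjecture by Huybrechts for hyperk\"ahler manifolds
\cite{HuyFin} and by Serebrennikov for all klt Calabi-Yau pairs
\cite{Ser1, Ser2}, using Hodge theory. Xu combined Serebrennikov's work
with boundedness and deformation arguments to prove the cone conjecture
for rationally connected pairs, given good minimal models \cite{Xu}. This
includes rational surfaces. We use none of these deeper results.

\section{The cone conjecture}
\label{statement}

This section fixes notation and reduces the conjecture for surfaces to a
single assertion.

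We work over the complex numbers. Curves are irreducible, and a
{\it surface} is normal, projective and $\Q$-factorial. Let $S(X)$ be the
lattice of Cartier divisors on $X$ modulo numerical equivalence, and let
$N^1(X)=S(X)\otimes\R$. On a surface, the intersection form is
integer-valued on $S(X)$ and has signature $(1,n)$ for some $n$. The
{\it degree} of a class $h$ is $h^2$. The classes of Weil divisors form a
finitely generated group, since they come from a resolution. Hence a single
positive integer multiplies all of them into $S(X)$.

A class is {\it effective} if it is a nonnegative real combination of
classes of prime divisors. Write $\A(X)$ for the nef cone and $A^e(X)$ for
the cone of classes that are both nef and effective. A cone is
{\it rational polyhedral} if it is spanned by finitely many elements of
$S(X)$. If $G$ is a group of automorphisms of $X$, a cone $\Pi$ is a
{\it fundamental domain} for $G$ on $A^e(X)$ if
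$A^e(X)=\bigcup_{g\in G}g\Pi$, and $\Int\Pi\cap g\Int\Pi=\emptyset$
whenever $g$ acts nontrivially on $N^1(X)$.

A {\it klt Calabi-Yau pair} is a projective $\Q$-factorial klt pair
$(X,\Delta)$, where $\Delta$ is an effective $\R$-divisor and
$K_X+\Delta\equiv 0$. It is {\it terminal} if all exceptional divisors
over $X$ have positive discrepancy \cite[section 2.3]{KM}. In dimension 2
that forces $X$ to be smooth. The group of automorphisms of $X$ preserving
$\Delta$ is written $\Aut(X,\Delta)$.

\begin{conjecture}
\label{cone}
For a klt Calabi-Yau pair $(X,\Delta)$, the following hold.

(1) The group $\Aut(X,\Delta)$ has a rational polyhedral fundamental domain
on $A^e(X)$. It has finitely many orbits on the faces of $A^e(X)$ given by
birational contractions or fiber space structures.

(2) The pseudo-automorphism group of $(X,\Delta)$ has a rational polyhedral
fundamental domain on the cone of effective classes in the closed movable
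cone. It has finitely many orbits on the chambers $A^e(X')$ given by small
$\Q$-factorial modifications $X'$ of $X$.
\end{conjecture}

On a surface, everything follows from the existence of the fundamental
domain $\Pi$ in (1), as noted in \cite[section 1]{Totaro}. A contraction is
determined by the curves it contracts. These are the curves orthogonal to
the pullback $u\in A^e(X)$ of an ample class. After an automorphism we have
$u\in\Pi$, and then this set of curves depends only on the smallest face of
$\Pi$ containing $u$. That gives the rest of (1). Part (2) says nothing
more, since the closed movable cone of a surface is its nef cone, and small
modifications of surfaces are isomorphisms.

We use the minimal model program and abundance in the following form
\cite[Theorem 1.1]{Fujino}.

\begin{theorem}
\label{mmp}
Let $X$ be a surface and $\Theta$ an $\R$-divisor with coefficients in
$[0,1]$ such that $K_X+\Theta$ is pseudo-effective. Then a sequence of
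contractions of $(K+\Theta)$-negative curves gives a birational morphism
$\pi:X\to Y$ to a surface on which $K_Y+\pi_*\Theta$ is semi-ample.
\end{theorem}

\section{Geometry of numbers}
\label{numbers}

Here we prove a criterion for a fundamental domain to exist. The canonical
class plays no part in it.

\begin{theorem}
\label{criterion}
Let $G$ be a group of automorphisms of a surface $X$. Suppose that:

(1) the self-intersections of the curves on $X$ are bounded below;

(2) every nef class in $S(X)$ is effective;

(3) $G$ has finitely many orbits on the ample classes in $S(X)$ of each
degree.

\noindent Then $G$ has a rational polyhedral fundamental domain on $A^e(X)$.
\end{theorem}

The theorem is the combination of Lemmas \ref{cover} and \ref{dirichlet}
below.

Let $L$ be a lattice with an integer-valued symmetric bilinear form of
signature $(1,n)$, and let $\Pos$ be one of the two closed convex halves of
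$\{v\in L_{\R}:v^2\geq 0\}$. Each $x\in L_{\R}$ with $x^2>0$ defines a
Euclidean norm by
$$|v|_x^2=\frac{2(v\cdot x)^2}{x^2}-v^2.$$
Indeed, in coordinates where $v^2=v_0^2-v_1^2-\cdots-v_n^2$ and $x$ is a
positive multiple of $(1,0,\ldots,0)$, this is $v_0^2+\cdots+v_n^2$. The
same coordinates show that $|v\cdot w|\leq |v|_x|w|_x$, and that the
covolume of $L$ for this norm does not depend on $x$.

\begin{lemma}
\label{lattice}
(a) The group $O(L)$ has finitely many orbits on the vectors in $L$ of each
square $d>0$.

(b) There is a constant $c>0$ such that, for every $x\in\Int\Pos$, some
nonzero $v\in L\cap\Pos$ satisfies $(v\cdot x)^2\leq c\,x^2$.
\end{lemma}

{\bf Proof. }By Hermite's inequality, a Euclidean lattice has a basis whose
lengths have product at most the covolume times a constant depending only
on the rank (see \cite[Proposition 1.6]{LLL}). So if $|v|_x\geq\delta>0$
for all nonzero $v\in L$, then $L$ has a basis $e_0,\ldots,e_n$ with
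$\sum|e_i|_x\leq r(\delta)$, where $r(\delta)$ does not depend on $x$.

(a) If $x\in L$ and $x^2=d$, then $d|v|_x^2$ is an integer for $v\in L$, so
we can take $\delta=d^{-1/2}$. The integers $e_i\cdot e_j$ and $e_i\cdot x$
are then bounded independently of $x$. If $x$ and $x'$ give the same
integers, matching the two bases defines an isometry that takes $x$ to
$x'$.

(b) Scale $x$ so that $x^2=1$. Suppose some nonzero $v\in L$ has $|v|_x<1$.
Then the integer $v^2$ is zero, so $v$ or $-v$ lies in $\Pos$, and
$|v\cdot x|<1$. Otherwise every point of $L_{\R}$ is within distance
$r=r(1)$ of $L$. Choose $v\in L$ with $|v-2rx|_x\leq r$. In the coordinates
above, $r\leq v_0\leq 3r$ and $v_1^2+\cdots+v_n^2\leq r^2$. Thus $v$ is a
nonzero point of $\Pos$ with $0<v\cdot x\leq 3r$. \qed

\medskip
For the rest of this section, $L=S(X)$ and $\Pos$ is the half that contains
the ample classes.

\begin{lemma}
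\label{cover}
Under the hypotheses of Theorem \ref{criterion}, there is a rational
polyhedral cone $Q\subset A^e(X)$ whose $G$-translates cover the ample
cone.
\end{lemma}

{\bf Proof. }A fixed multiple of every curve class lies in $S(X)$. So by
(1) we can choose $b>0$ such that the $G$-invariant set
$$M=\{v\in S(X): v\text{ is nonzero and effective, and }v^2\geq -b\}$$
contains a positive multiple of every curve. It also contains every nonzero
$v\in S(X)\cap\Pos$. If $v$ is nef, this is (2). If $v\cdot C<0$ for a
curve $C$, then $v-\epsilon C$ lies in $\Int\Pos$ for small rational
$\epsilon>0$, so it is effective by Riemann-Roch, and hence so is $v$.

Consider the closed convex set
$$R=\{x\in N^1(X): x\cdot v\geq 1\text{ for all }v\in M\}.$$
It consists of nef classes, and it contains every ample class $a\in S(X)$.
For $x\in R$ and $\epsilon>0$, the class $x+\epsilon a$ lies in
$R\cap\Int\Pos$, so Lemma \ref{lattice}(b) gives
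$1\leq c(x+\epsilon a)^2$. Hence $x^2\geq 1/c$. For $v\in M$ it follows
that $|v|_x^2\leq 2c(v\cdot x)^2+b$. With $\beta=\sqrt{2c+b}$, we obtain
the key estimate
\begin{equation}
|v|_x\leq\beta\,(v\cdot x)\qquad\text{for all }x\in R\text{ and }v\in M.
\tag{$*$}
\end{equation}

For $x\in R$, put $M_x=\{v\in M:v\cdot x=1\}$. By $(*)$, only finitely many
$v\in M$ have $v\cdot x\leq 2$. All the others satisfy
$v\cdot(x+u)\geq (v\cdot x)/2>1$ whenever $|u|_x\leq 1/(2\beta)$.
Therefore $M_x$ is finite, and a sufficiently small $u$ has $x+u\in R$ if
and only if $u\cdot v\geq 0$ for all $v\in M_x$.

Now let $z$ be any ample real class. The function $x\mapsto x\cdot z$ is
nonnegative and proper on the nef cone. So its minimum on $R$ is attained
along a nonempty compact convex set. Let $x$ be an extreme point of that
set. By minimality, $u\cdot z\geq 0$ for every $u$ that is nonnegative on
$M_x$. By duality for finitely generated cones, {\it $z$ lies in the cone
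spanned by $M_x$.} Moreover $M_x$ spans $N^1(X)$. For if $u\neq 0$ were
orthogonal to $M_x$, and hence to $z$, then both $x\pm\epsilon u$ would be
minimizers for small $\epsilon$, and $x$ would not be extreme.

Choose a basis $w_0,\ldots,w_n$ of $N^1(X)$ from $M_x$. By $(*)$, the
integers $w_i\cdot w_j$ have absolute value at most $\beta^2$. So the
matrix $(w_i\cdot w_j)$ belongs to a finite set independent of $z$. Write
$x=\sum t_iw_i$. Through the equations $x\cdot w_j=1$, the matrix
determines the $t_i$, which are rational, and also $x^2=\sum t_i$. Hence
there is a positive integer $m$, independent of $z$, such that $mx$ lies in
$S(X)$ and has bounded degree. The class $mx$ is ample by Nakai's
criterion. By (3), the points $x$ obtained from all ample $z$ lie in
finitely many $G$-orbits.

Take representatives $x_1,\ldots,x_k$ of these orbits. Choose finitely many
curves $C_i$ spanning a cone $\Sigma$ that contains the finite sets
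$M_{x_1},\ldots,M_{x_k}$. Since $M_{gx}=gM_x$, the translates of $\Sigma$
cover the ample cone. So do the translates of $Q=\Sigma\cap\A(X)$. A class
in $\Sigma$ is nonnegative on every curve other than the $C_i$. Thus $Q$ is
cut out of $\Sigma$ by the inequalities $u\cdot C_i\geq 0$, and it is
rational polyhedral. \qed

\medskip
The next lemma is known; see \cite[section 4]{Looijenga} and compare
\cite[Lemma 2.2]{Totaro}. We prove it directly from Dickson's lemma: a
subset of $\N^k$ has finitely many minimal elements for the coordinatewise
order. (Equivalently, monomial ideals are finitely generated.)

\begin{lemma}
\label{dirichlet}
Let $G$ be a group of automorphisms of a surface $X$. If the translates of
a rational polyhedral cone $Q\subset A^e(X)$ cover the ample cone, then $G$
has a rational polyhedral fundamental domain on $A^e(X)$.
\end{lemma}

{\bf Proof. }Replace $G$ by its image in $O(S(X))$. Let $U$ be a closed
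ball in the ample cone. An element of $G$ that fixes a point $y\in U$
preserves $S(X)$ and $|\ |_y$, and these norms are uniformly equivalent for
$y\in U$. So only finitely many elements fix a point of $U$. Avoiding their
fixed subspaces and scaling, we find an ample class $y\in S(X)$ with
trivial stabilizer. Define the closed convex cone
$$\Pi=\{x\in\A(X): x\cdot y\leq x\cdot gy\text{ for all }g\in G\}.$$
A nef class $x$ lies in $g\Pi$ exactly when $g$ minimizes $x\cdot gy$. On
$\Int\Pi$ the inequalities with $g\neq 1$ are strict, so $\Int\Pi$ meets no
other translate of $\Pi$.

The translates of $\Pi$ cover $A^e(X)$. Indeed, write $x\in A^e(X)$ as a
finite sum $\sum r_iC_i$ of curves with $r_i>0$. The numbers $x\cdot gy$
lie in $\sum r_i\N$, which has finitely many elements below any bound. So
their minimum is attained.

It remains to see that $\Pi$ is rational polyhedral and contained in
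$A^e(X)$. Let $q_1,\ldots,q_k\in S(X)$ span $Q$, and apply Dickson's lemma
to the vectors $(q_1\cdot gy,\ldots,q_k\cdot gy)\in\N^k$. We get a finite
set $T\subset G$ such that for each $g\in G$ there is a $t\in T$ with
$x\cdot ty\leq x\cdot gy$ for all $x\in Q$. Hence $Q$ is the union, over
$t\in T$, of the rational polyhedral cones
$$Q\cap t\Pi=\{x\in Q: x\cdot ty\leq x\cdot t'y\text{ for all }t'\in T\}.$$
So the translates of the closed set
$\Pi'=\bigcup_{t\in T}(t^{-1}Q\cap\Pi)$ cover the ample cone. As $G$ is
countable, $\Pi$ has nonempty interior. A point of $\Int\Pi$ is ample, so
it lies in some $g\Pi'\subset g\Pi$, and then $g=1$. Taking closures gives
$\Pi=\Pi'$. Thus $\Pi\subset A^e(X)$, and since $\Pi$ is convex, it is
spanned by the generators of the finitely many cones $t^{-1}Q\cap\Pi$. \qed

\section{Calabi-Yau surfaces without boundary}

We now verify the hypotheses of Theorem \ref{criterion}, beginning with
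$\Delta=0$. Because the pullback of an ample class need not be ample, we
allow nef classes of positive degree. For a klt Calabi-Yau pair
$(X,\Delta)$ of dimension 2, consider two properties.

\begin{itemize}
\item[(E)] Every nef class in $S(X)$ is effective.
\item[(F)] For each $d>0$, the group $\Aut(X,\Delta)$ has finitely many
orbits on the nef classes in $S(X)$ of degree $d$.
\end{itemize}

We recall the classical facts that we need. Let $V$ be a projective K3
surface. Its ample cone is a {\it chamber}: a connected component of the
complement, in $\{x\in N^1(V):x^2>0\}$, of the hyperplanes orthogonal to
the classes in $S(V)$ of square $-2$ \cite[Chapter 8]{HuyK3}. The Torelli
theorem says that a Hodge isometry of $H^2(V,\Z)$ preserving the ample cone
is induced by a unique automorphism \cite[Theorem VIII.11.1]{BHPV}.

Let $V$ be an abelian surface, and include translations in $\Aut(V)$. A
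nonzero nef class in $S(V)$ is either ample or a positive multiple of an
elliptic curve. By Narasimhan and Nori, $\Aut(V)$ has finitely many orbits
on the ample classes in $S(V)$ of each degree \cite{NN},
\cite[Theorem 18.1]{Milne}. Numerically equivalent ample line bundles
differ by a translation, and the isomorphism class of an ample line bundle
has finite stabilizer in $\Aut(V)$ \cite[sections 6, 8, 21]{Mumford}.

\begin{theorem}
\label{surface}
A klt surface $Y$ with $K_Y\equiv 0$ satisfies (E) and (F).
\end{theorem}

{\bf Proof. }By Theorem \ref{mmp}, $K_Y$ is torsion. Its index-one cover
$Z\to Y$ is a cyclic cover such that $K_Z\sim 0$ and $Z$ has Du Val
singularities \cite[section 5.2]{KM}. The minimal resolution $V$ of $Z$ is
therefore a K3 or abelian surface. Let $f:V\to Y$ be the composite map, and
let $\sigma\in\Aut(V)$ be the lift of a generator of the covering group. An
automorphism of $V$ descends to $Y$ if it commutes with $\sigma$ and
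preserves the exceptional curves of $V\to Z$.

If $u\in S(Y)$ is nef, then $f^*u$ is effective, by Riemann-Roch in the K3
case and by the description above in the abelian case. Pushing forward
proves (E). For (F), fix $d>0$.

Suppose that $V$ is abelian. Then $V=Z$, as $V$ has no rational curves.
Consider the pairs $(H,\tau)$, where $H$ is the isomorphism class of an
ample line bundle on $V$ of degree $d\deg f$ and $\tau\in\Aut(V)$ fixes
$H$. The group $\Aut(V)$ acts by $g(H,\tau)=(g_*H,g\tau g^{-1})$. There are
finitely many orbits of $H$, and finitely many $\tau$ for each $H$, so
there are finitely many orbits of pairs. A nef line bundle $N$ of degree
$d$ on $Y$ gives such a pair $(f^*N,\sigma)$. An automorphism taking
$(f^*N,\sigma)$ to $(f^*N',\sigma)$ commutes with $\sigma$. It descends to
an automorphism of $Y$ taking the class of $N$ to that of $N'$. This proves
(F).

Suppose that $V$ is a K3 surface. Put $\Lambda=H^2(V,\Z)$ and
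$L=f^*S(Y)\subset\Lambda$. Let $\Gamma$ be the group of isometries of
$\Lambda$ that preserve $L$ and act trivially on $L^{\perp}$. These are
Hodge isometries, because $H^{2,0}$ is orthogonal to $L$. They commute with
$\sigma_*$, because $\sigma_*$ is trivial on $L$ and preserves $L^{\perp}$.
Choose $k>0$ with $k\Lambda\subset L\oplus L^{\perp}$. Every isometry of
$L$ congruent to the identity modulo $k$ extends to an element of $\Gamma$,
so $\Gamma$ has finite index in $O(L)$.

By Lemma \ref{lattice}(a), the pullbacks of the nef classes of degree $d$
in $S(Y)$ lie in finitely many $\Gamma$-orbits. Fix one such pullback
$h_0$. For each such pullback $h$ in the orbit of $h_0$, choose
$\gamma_h\in\Gamma$ with $\gamma_hh=h_0$. Then $\gamma_h$ takes the ample
cone of $V$ to a chamber whose closure contains $h_0$. There are finitely
many such chambers, since the negative definite lattice
$h_0^{\perp}\subset S(V)$ has finitely many vectors of square $-2$.

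If $h$ and $h'$ give the same chamber, then $\gamma_{h'}^{-1}\gamma_h$
preserves the ample cone, so it is induced by an automorphism $g$ with
$gh=h'$. By the uniqueness in the Torelli theorem, $g$ commutes with
$\sigma$. Each exceptional curve of $V\to Z$ has negative square and has
its class in $L^{\perp}$, so $g$ preserves it. Thus $g$ descends to $Y$,
and (F) follows. \qed

\section{Calabi-Yau pairs}
\label{pairs}

\begin{theorem}[Totaro]
\label{main}
Conjecture \ref{cone} holds for every complex klt Calabi-Yau pair
$(X,\Delta)$ of dimension 2. In particular, $\Aut(X,\Delta)$ has a rational
polyhedral fundamental domain on $A^e(X)$, and it has finitely many orbits
on the faces given by birational contractions or fiber space structures.
\end{theorem}

We first prove (E) and (F) for terminal pairs, to which automorphisms can
be lifted.

\begin{lemma}
\label{lift}
Let $(W,\Delta)$ be a terminal Calabi-Yau pair and $\pi:W\to Y$ a
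birational morphism of surfaces. Then $(Y,\pi_*\Delta)$ is a klt Calabi-Yau
pair, and its automorphisms lift to automorphisms of $(W,\Delta)$.
\end{lemma}

{\bf Proof. }We have $K_Y+\pi_*\Delta\equiv 0$. The divisor
$K_W+\Delta-\pi^*(K_Y+\pi_*\Delta)$ is exceptional and numerically trivial,
hence zero. So the two pairs have the same discrepancies. The curves on $W$
are exactly the divisors over $Y$ of discrepancy at most 0. An automorphism
of $(Y,\pi_*\Delta)$ permutes these and preserves their discrepancies. So
it induces a birational self-map of $W$ that is an isomorphism in
codimension one, hence an automorphism, and that preserves $\Delta$. \qed

\begin{lemma}
\label{terminal}
A terminal Calabi-Yau pair $(W,\Delta)$ of dimension 2 satisfies (E)
and (F).
\end{lemma}

{\bf Proof. }The coefficients of $\Delta$ are less than 1, so Theorem
\ref{mmp} applies to $K_W+(1+\epsilon)\Delta\equiv\epsilon\Delta$ for small
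$\epsilon>0$. The resulting morphism $\pi:W\to Y$ contracts only components
of $\Delta$, since each step contracts a curve on which the image of
$\Delta$ is negative. Put $P=\pi^*\pi_*\Delta$. This is an effective
divisor supported in $\Delta$, it is numerically equivalent to a semi-ample
divisor, and $P\cdot\Delta=P^2$. If $P=0$, then $\pi$ contracts all of
$\Delta$, and $Y$ is a klt surface with $K_Y\equiv 0$ by Lemma \ref{lift}.

To prove (E), let $N$ be a nef line bundle with class $u\neq 0$. For large
$k$ we have $h^2(kN)=0$, and so
$$h^0(kN)\geq\chi(O_W)+(k^2u^2+k\,u\cdot\Delta)/2.$$
Thus $u$ is effective unless $u^2=u\cdot\Delta=0$. In that event $u$ is
orthogonal to every component of $\Delta$, and hence to $P$. If $P\neq 0$,
the Hodge index theorem makes $u$ a positive multiple of $P$. If $P=0$,
then $u$ is the pullback of the nef rational class $\pi_*u$, which is
effective by Theorem \ref{surface}.

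To prove (F), fix $d>0$ and let $\mathcal{H}$ be the set of nef classes of
degree $d$ in $S(W)$. For a line bundle $H$ with class $h\in\mathcal{H}$,
Kawamata-Viehweg vanishing gives
$$0\leq h^0(K_W+H)=\chi(O_W)+(d-h\cdot\Delta)/2.$$
So $h\cdot\Delta$ is bounded on $\mathcal{H}$. Since $h$ is nef, {\it the
integers $h\cdot D_i$ are bounded for all components $D_i$ of $\Delta$.} In
particular $h\cdot P$ is bounded. There are three cases.

\medskip
{\it Case 1: $P^2>0$.} Then $|h|_P$ is bounded, so $\mathcal{H}$ is finite.

\medskip
{\it Case 2: $P=0$.} Write $h=\pi^*\pi_*h-e$, with $e$ in the span of the
$D_i$. The intersection form on that span is negative definite, so $e$ is
determined by the numbers $e\cdot D_i=-h\cdot D_i$. Hence only finitely
many $e$ occur for $h\in\mathcal{H}$. This shows that $\pi_*$ has finite
fibers on $\mathcal{H}$. It also shows that the nef classes $\pi_*h$ have
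bounded positive degree $d-e^2$. A fixed multiple of each lies in $S(Y)$,
so by Theorem \ref{surface} they fall into finitely many orbits under
$\Aut(Y)$. That group lifts to $\Aut(W,\Delta)$ by Lemma \ref{lift}, and
(F) follows.

\medskip
{\it Case 3: $P\neq 0$ and $P^2=0$.} By semi-ampleness, there is a morphism
$W\to B$ onto a smooth curve, with connected fibers, whose fiber class $F$
is a positive multiple of $P$. We have $-K_W\cdot F=\Delta\cdot F=0$. So
the generic fiber $W_{\eta}$ has genus 1, and $\Delta$ is {\it vertical},
meaning supported in fibers. We use Zariski's lemma: a vertical divisor
orthogonal to all vertical curves is a linear combination of whole fibers
\cite[Lemma III.8.2]{BHPV}.

Let $W_0\to B$ be the relatively minimal model and $\Delta_0$ the image of
$\Delta$ on it. The class $K_{W_0}\equiv-\Delta_0$ is orthogonal to all
vertical curves \cite[Theorem V.12.1]{BHPV}, so $\Delta_0$ is a combination
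of whole fibers. A divisor $D$ on $W$ with $D\cdot F=0$ defines a
translation of $W_{\eta}$. By uniqueness of the relatively minimal model,
this extends to an automorphism of $W_0$ over $B$, which must preserve
$\Delta_0$. By Lemma \ref{lift} it lifts to $t_D\in\Aut(W,\Delta)$. On
$W_{\eta}$, translation by $D$ adds $mD$ to a divisor class of degree $m$.
Hence, for every $h\in S(W)$,
$$t_D(h)=h+(h\cdot F)D+(\text{a vertical class}).$$

For $h\in\mathcal{H}$, the integer $m=h\cdot F$ is bounded, and it is
positive by the Hodge index theorem. Divide $\mathcal{H}$ into finitely
many subsets according to $m$ and the residue of $h$ modulo $mS(W)$. Fix
$h_0$ in one subset. For any $h$ in the same subset, $h_0-h=mD$ for some
$D\in S(W)$ with $D\cdot F=0$. So $t_D(h)$ differs from $h_0$ by a vertical
class.

It remains to see that only finitely many $h'\in\mathcal{H}$ differ from
$h_0$ by a vertical class. Such an $h'$ is nef with $h'\cdot F=m$, so its
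intersection numbers with the finitely many components of reducible fibers
are integers in $[0,m]$. By Zariski's lemma, these numbers determine $h'$
up to adding a multiple $sF$. Since $(h'+sF)^2=d+2sm$, they determine $h'$
itself. \qed

\medskip
{\bf Proof of Theorem \ref{main}. }Let $p:W\to X$ be a terminal model, so
that $K_W+\Delta_W=p^*(K_X+\Delta)$ and $(W,\Delta_W)$ is a terminal
Calabi-Yau pair. (Take the minimal resolution, and keep blowing up points
where the boundary has multiplicity at least 1. This stops because a klt
pair has finitely many exceptional divisors of discrepancy at most 0, and
the result is terminal \cite[Proposition 2.36, Theorem 4.5]{KM}.) We check
the hypotheses of Theorem \ref{criterion} for $G=\Aut(X,\Delta)$.

(1) A curve $C$ on $W$ that is not a component of $\Delta_W$ has
$C^2\geq -2+\Delta_W\cdot C\geq -2$, by adjunction. So self-intersections
are bounded below on $W$. The same holds on $X$, because
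$(p_*C)^2\geq C^2$.

(2) If $u\in S(X)$ is nef, then $p^*u$ is effective by Lemma
\ref{terminal}, and hence so is $u=p_*p^*u$.

(3) By Lemma \ref{terminal}, the pullbacks of the ample classes in $S(X)$
of a given degree lie in finitely many orbits of $\Aut(W,\Delta_W)$. For
$h$ ample, the curves orthogonal to $p^*h$ are exactly those contracted by
$p$. So an automorphism of $(W,\Delta_W)$ taking $p^*h$ to $p^*h'$, with
$h$ and $h'$ ample, permutes those curves. It therefore descends to an
automorphism of $(X,\Delta)$ taking $h$ to $h'$.

Theorem \ref{criterion} now provides the fundamental domain. The rest of
Conjecture \ref{cone} follows as in section \ref{statement}. \qed

\begin{thebibliography}{99}
\small

\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S.~Tai.
{\it Smooth compactifications of locally symmetric varieties}, 2nd ed.
Cambridge (2010).

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
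{\it Compact complex surfaces}, 2nd ed. Springer (2004).

\bibitem{Fujino} O.~Fujino. Minimal model theory for log surfaces.
{\it Publ.\ RIMS} {\bf 48} (2012), 339--371.

\bibitem{HuyK3} D.~Huybrechts. {\it Lectures on K3 surfaces.}
Cambridge (2016).

\bibitem{HuyFin} D.~Huybrechts. Finiteness of polarized K3 surfaces and
hyperk\"ahler manifolds. {\it Ann.\ H.\ Lebesgue} {\bf 1} (2018), 227--246.

\bibitem{Kawamata} Y.~Kawamata. On the cone of divisors of Calabi-Yau fiber
spaces. {\it Internat.\ J.\ Math.} {\bf 8} (1997), 665--687.

\bibitem{Koecher} M.~Koecher. Beitr\"age zu einer Reduktionstheorie in
Positivit\"atsbereichen I. {\it Math.\ Ann.} {\bf 141} (1960), 384--432.

\bibitem{KM} J.~Koll\'ar and S.~Mori. {\it Birational geometry of algebraic
varieties.} Cambridge (1998).

\bibitem{LLL} A.~K.~Lenstra, H.~W.~Lenstra, and L.~Lov\'asz. Factoring
polynomials with rational coefficients. {\it Math.\ Ann.} {\bf 261} (1982),
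515--534.

\bibitem{Looijenga} E.~Looijenga. Discrete automorphism groups of convex
cones of finite type. {\it Compos.\ Math.} {\bf 150} (2014), 1939--1962.

\bibitem{Mertens} M.~Mertens. Automorphism groups of hyperbolic lattices.
arXiv:1303.3478.

\bibitem{Milne} J.~Milne. Abelian varieties. {\it Arithmetic geometry},
103--150. Springer (1986).

\bibitem{Morrison} D.~Morrison. Compactifications of moduli spaces inspired
by mirror symmetry. {\it Ast\'erisque} {\bf 218} (1993), 243--271.

\bibitem{Mumford} D.~Mumford. {\it Abelian varieties.} Oxford (1970).

\bibitem{Namikawa} Y.~Namikawa. Periods of Enriques surfaces.
{\it Math.\ Ann.} {\bf 270} (1985), 201--222.

\bibitem{NN} M.~S.~Narasimhan and M.~V.~Nori. Polarisations on an abelian
variety. {\it Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.} {\bf 90} (1981),
125--128.

\bibitem{Nikulin} V.~Nikulin. A remark on algebraic surfaces with
polyhedral Mori cone. {\it Nagoya Math.\ J.} {\bf 157} (2000), 73--92.

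\bibitem{OS} K.~Oguiso and J.~Sakurai. Calabi-Yau threefolds of quotient
type. {\it Asian J.\ Math.} {\bf 5} (2001), 43--77.

\bibitem{Schuermann} A.~Sch\"urmann. Enumerating perfect forms.
arXiv:0901.1587.

\bibitem{Ser1} D.~Serebrennikov. Constructibility aspects of the cone
conjecture. arXiv:2604.27303.

\bibitem{Ser2} D.~Serebrennikov. Constructible properties of minimal
models. arXiv:2611.25693.

\bibitem{Sterk} H.~Sterk. Finiteness results for algebraic K3 surfaces.
{\it Math.\ Z.} {\bf 189} (1985), 507--513.

\bibitem{Totaro} B.~Totaro. The cone conjecture for Calabi-Yau pairs in
dimension two. {\it Duke Math.\ J.} {\bf 154} (2010), 241--263.
arXiv:0901.3361.

\bibitem{Voronoi} G.~Voronoi. Sur quelques propri\'et\'es des formes
quadratiques positives parfaites. {\it J.\ Reine Angew.\ Math.} {\bf 133}
(1908), 97--178.

\bibitem{Xu} F.~Xu. On the cone conjecture and boundedness of rationally
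connected pairs. arXiv:2612.18546.

\end{thebibliography}
\end{document}
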